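# Universal anomalous Hall effect in metals with smooth disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Hall conductivity, crossed diagrams included, is derived for a general multiband metal with weak correlated Gaussian disorder in two and three dimensions. For a large correlation length, the extrinsic conductivity reduces to a single Fermi-surface integral involving only the dispersion and Berry curvature of the conducting bands. If the disorder is statistically isotropic, this integral is independent of the strength, range and shape of the correlator. In two dimensions it is found in closed form for a Fermi contour of general shape, and skew scattering equals the side jump. A weakly tilted Weyl cone is solved for every isotropic correlator. The doping-dependent part of its Hall conductivity changes sign as the correlation length grows and vanishes in the smooth limit.

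## I. Introduction

The anomalous Hall effect (AHE) of a clean crystal is fixed by the Berry curvature of its occupied states [1]. In a metal, even infinitesimal Gaussian disorder adds side-jump and skew-scattering terms of the same order [2,3]. Ado, Dmitriev, Ostrovsky and Titov showed that the skew-scattering term is incomplete without the X and Ψ diagrams, in which two impurity lines cross [4,5].

Complete calculations have since proceeded model by model, mostly for white-noise disorder. Examples include tilted Weyl cones [6] and rhombohedral graphene, with warping treated perturbatively [7]. The crossed diagrams have also been studied in a parity anomalous semimetal [8] and shown to drop out for a class of tight-binding models with uncorrelated on-site disorder [9]. For general bands there is a white-noise formula in the non-crossing approximation [10]. There are also kinetic equations containing the crossed processes [11,12], which must be solved anew for each Hamiltonian.

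The closest earlier work is Ref. [13], where two-dimensional massive Dirac fermions were solved for an arbitrary correlator. For smooth disorder, the answer was independent of the correlator, and skew scattering was equal to the side jump. That calculation relies on a circular Fermi surface and on the Dirac form of the Green's function. For circular Fermi surfaces, the side jump in a smooth potential was obtained in Ref. [14].

Here we remove the restrictions on the Hamiltonian, the symmetry of the Fermi surface and the dimension. In two dimensions the full result for smooth disorder is

$$
\sigma_{xy}=\sigma^{\rm int}_{xy}+\frac{e^2}{2\pi^2}\sum_{\rm contours}\oint dS\;\Omega(\mathbf k)\,(\mathbf k-\mathbf k_0)\cdot\mathbf n . \tag{1}
$$

Here $\Omega$ is the Berry curvature, $\mathbf n$ is the direction of the velocity, $dS$ is the line element, and $\mathbf k_0$ is a weighted centre of the contour. We also obtain the three-dimensional counterpart of Eq. (1), and the full dependence on the correlator for a weakly tilted Weyl cone. The key step is a cancellation of the singular energy denominator of the crossed diagrams, which holds for any dispersion.

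Section II sets up the model and the kinetic theory. Section III gives the Hall conductivity for any correlator, and Sec. IV evaluates it for smooth disorder. The Weyl cone is treated in Sec. V, followed by conclusions in Sec. VI. Appendix A contains the three-dimensional algebra, and Appendix B recovers the results of Ref. [13].

## II. Model, kinetic equation

### A. Model

We set $\hbar=1$, work at zero temperature in $d=2$ or $3$ dimensions, and count energy from the Fermi level. The Hamiltonian is

$$
H=H_0(\mathbf k)+V(\mathbf r),\qquad \langle V(\mathbf r)V(0)\rangle=\int_{\mathbf q}C(\mathbf q)\,e^{i\mathbf q\cdot\mathbf r}, \tag{2}
$$

where $\int_{\mathbf q}=\int d^dq/(2\pi)^d$. The Hermitian matrix $H_0$ has any size and is smooth near the Fermi surface. The potential $V$ is a scalar Gaussian field with zero mean.

A band has energy $\varepsilon$, velocity $\mathbf v=v\mathbf n$, eigenvector $|u\rangle$ and projector $P$. Its Berry connection is $\mathbf A=i\langle u|\nabla u\rangle$, and its curvature is $\Omega_{ab}=\partial_aA_b-\partial_bA_a=\epsilon_{abc}\Omega_c$. On the Fermi surface, the bands are assumed nondegenerate and $v\neq0$.

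Numerical labels denote states on any sheet of the Fermi surface, with $\int_1=\sum_{\rm bands}\int_{\mathbf k_1}\delta(\varepsilon_1)$ and $C_{12}=C(\mathbf k_1-\mathbf k_2)$. We write $a\wedge b=a^xb^y-a^yb^x$. The symbol $\sigma_{xy}$ always means the antisymmetric part of the conductivity.

### B. Kinetic equation and mean free path

We start from the established kinetic description of the AHE at zeroth order in the disorder strength [2,3,11,15]. The anomalous velocity gives

$$
\sigma^{\rm int}_{xy}=-e^2\sum_{\rm bands}\int_{\mathbf k}\Omega_{xy}\,\theta(-\varepsilon). \tag{3}
$$

An electric field $\boldsymbol{\mathcal E}$ also changes the occupation by $\delta(\varepsilon)f$. The function $f$ and the current it carries obey

$$
e\boldsymbol{\mathcal E}\cdot(\mathbf v_1-\mathbf v_1^{\rm sj})=\int_2(W_{21}f_1-W_{12}f_2),\qquad
\mathbf j=e\int_1(\mathbf v_1+\mathbf v_1^{\rm sj})f_1 . \tag{4}
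$$

The rate $W_{12}=2\pi\langle|T_{12}|^2\rangle$ of the transition $2\to1$ is needed to fourth order in $V$, with all pairings kept. Its Born part is $w_{12}=2\pi C_{12}|\langle1|2\rangle|^2$. The side-jump velocity is

$$
\mathbf v^{\rm sj}_1=\int_2w_{12}\,\delta\mathbf r_{21},\qquad
\delta\mathbf r_{21}=\mathbf A_2-\mathbf A_1-(\nabla_1+\nabla_2)\arg\langle2|1\rangle . \tag{5}
$$

At leading order $f=e\boldsymbol{\mathcal E}\cdot\boldsymbol\ell$, where the vector mean free path solves

$$
\int_2w_{12}(\boldsymbol\ell_1-\boldsymbol\ell_2)=\mathbf v_1 . \tag{6}
$$

## III. Hall conductivity for arbitrary bands and correlated disorder

### A. General remarks

The symmetric part of $W$ alone produces a symmetric conductivity tensor. The extrinsic Hall response therefore arises at first order in $\mathbf v^{\rm sj}$ and in $w^a_{12}=(W_{12}-W_{21})/2$. The operator in Eq. (6) is self-adjoint, and $\int_2w^a_{12}=0$, as verified below. Equation (4) then gives

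$$
\sigma_{xy}=\sigma^{\rm int}_{xy}+\sigma^{\rm sj}_{xy}+\sigma^{\rm sk}_{xy},\qquad
\sigma^{\rm sj}_{xy}=e^2\!\int_1\mathbf v_1^{\rm sj}\wedge\boldsymbol\ell_1,\qquad
\sigma^{\rm sk}_{xy}=e^2\!\int_{12}w^a_{12}\,\ell_1^x\ell_2^y . \tag{7}
$$

The rates entering Eq. (7) are known in general form [2,11,12]. In this section we arrange them so that the smooth limit can be taken.

### B. Side jump

Substituting $|\nabla u\rangle=(\nabla P-i\mathbf A)|u\rangle$ into Eq. (5) gives

$$
|\langle1|2\rangle|^2\,\delta\mathbf r_{21}=-{\rm Im\,Tr}\,[P_1P_2(\nabla P_1+\nabla P_2)] .
$$

After symmetrization in the two labels,

$$
\sigma^{\rm sj}_{xy}=\pi e^2\int_{12}C_{12}\,(\boldsymbol\ell_1-\boldsymbol\ell_2)\wedge{\rm Im\,Tr}\,[P_1P_2(\nabla P_1+\nabla P_2)] . \tag{8}
$$

### C. Skew scattering

Let $G=-H_0^{-1}$, with poles taken as principal values. Define the Hermitian reaction matrix $K=V+VGV+\dots$. On the Fermi surface, $T_{12}=K_{12}-i\pi\int_3K_{13}T_{32}$.

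The terms of $|T_{12}|^2$ that are quadratic or quartic in $K$ are symmetric under $1\leftrightarrow2$. The cubic term gives

$$
w^a_{12}=-4\pi^2\int_3\Lambda_{123},\qquad \Lambda_{123}={\rm Im}\,\langle K_{12}K_{23}K_{31}\rangle . \tag{9}
$$

Hermiticity makes $\Lambda$ totally antisymmetric, which implies the unitarity sum rule $\int_2w^a_{12}=0$ [16]. It also allows us to replace $\ell_1^x\ell_2^y$ in Eq. (7) by $\frac16(\boldsymbol\ell_1-\boldsymbol\ell_3)\wedge(\boldsymbol\ell_2-\boldsymbol\ell_3)$.

At order $V^4$, one of the three factors in $\Lambda$ equals $VGV$. The three choices contribute equally to $\sigma^{\rm sk}_{xy}$, so we choose $K_{12}$ and multiply by three. There are three Gaussian pairings.

1. Pairing the two potentials inside $VGV$ forces $\mathbf k_1=\mathbf k_2$. The result is real and drops out.
2. The non-crossing pairing places $G$ at $\mathbf k_3$. The band containing state 3 gives the real trace ${\rm Tr}\,(P_1P_3P_2P_3)$ and drops out. This leaves the contribution of the other bands, $\tilde G=G+P/\varepsilon$.
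3. The crossed pairing places $G$ at $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$. It comprises the X and Ψ diagrams.

Collecting the terms, we find

$$
\sigma^{\rm sk}_{xy}=-2\pi^2e^2\!\int_{123}\!C_{13}C_{23}\;{\rm Im\,Tr}\big\{P_1[\tilde G(\mathbf k_3)+G(\mathbf k_4)]P_2P_3\big\}\,(\boldsymbol\ell_1-\boldsymbol\ell_3)\wedge(\boldsymbol\ell_2-\boldsymbol\ell_3). \tag{10}
$$

The last factor is twice the area of a triangle in the space of mean free paths. This recalls Ong's construction for the ordinary Hall effect [17].

Equations (3), (8) and (10) give the complete Hall conductivity for any correlator. Below we use $\mathbf q=\mathbf k_1-\mathbf k_3$ and $\mathbf q'=\mathbf k_2-\mathbf k_3$.

## IV. Smooth disorder

### A. Diffusion on the Fermi surface

Let $C(\mathbf q)=C_0\,c(\xi\mathbf q)$, where $c$ is smooth and rapidly decreasing, and $c(0)>0$. It need not be isotropic. As in Ref. [13], we take the weak-disorder limit first. We then expand in $\eta=1/\xi$ at fixed $H_0$.

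Scattering between different sheets is smaller than any power of $\eta$, so the sheets contribute additively. We assume that each sheet is closed. It need not be convex, but its curvature (Gaussian curvature for $d=3$) should have at most simple zeros.

Multiply Eq. (6) by a test function $\psi$ and integrate:

$$
\tfrac12\int_{12}w_{12}(\psi_1-\psi_2)(\boldsymbol\ell_1-\boldsymbol\ell_2)=\int_1\psi_1\mathbf v_1 .
$$

The expansion about the midpoint of $\mathbf k_1$ and $\mathbf k_2$ proceeds in powers of $\eta^2$. Its leading term is a diffusion equation on the Fermi surface,

$$
\partial_aX_a^\mu=-v^\mu,\qquad X^\mu_a=D_{ab}\,\partial_b\ell^\mu,\qquad
D_{ab}(\mathbf v)=\pi\int_{\mathbf q}C(\mathbf q)\,q_aq_b\,\delta(\mathbf q\cdot\mathbf v). \tag{11}
$$

The tensor $D$ is positive on the tangent plane and satisfies $v_aD_{ab}=0$. Since $\oint\mathbf n\,dS=0$, Eq. (11) has a smooth solution $\boldsymbol\ell$, unique up to an irrelevant constant.

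For a small momentum change $\delta\mathbf k$, Eq. (5) gives $\delta r_a=-\Omega_{ab}\,\delta k_b$. Hence

$$
\sigma^{\rm sj}_{xy}=e^2\int_{\mathbf k}\delta(\varepsilon)\,\big(\Omega_{xb}X_b^y-\Omega_{yb}X_b^x\big)+O(\eta^2). \tag{12}
$$

The product $D\ell$ is independent of $C_0$ and $\xi$. Consequently, a term in Eq. (10) survives as $\eta\to0$ if it carries four powers of $\eta$ in addition to the factor $\ell^2C(\mathbf q)C(\mathbf q')\delta(\mathbf q\cdot\mathbf v)\delta(\mathbf q'\cdot\mathbf v)$.

### B. Cancellations in the skew-scattering term

We split $G(\mathbf k_4)=\tilde G(\mathbf k_4)-P_4/\varepsilon_4$ and treat the two parts in turn.

*Interband terms.* Because $P\tilde G=\tilde GP=0$,

$$
P_1[\tilde G(\mathbf k_3)+\tilde G(\mathbf k_4)]P_2=(q_aq'_b+q'_aq_b)\,\partial_aP\,\tilde G\,\partial_bP+O(\eta^3). \tag{13}
$$

The leading matrix is Hermitian, so its trace with $P_3$ is real. The imaginary part is thus $O(\eta^3)$, and the triangle area supplies $\eta^2$. The resulting fifth-order term is odd under $(\mathbf q,\mathbf q')\to-(\mathbf q,\mathbf q')$ and integrates to zero. The interband terms therefore contribute only $O(\eta^2)$ to $\sigma_{xy}$.

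For $d=3$, the two terms in Eq. (13) are not separately Hermitian. The energies of the other bands drop out only when the crossed diagrams are included.

*Intraband term.* This term cannot be expanded directly, because $\varepsilon_4$ vanishes inside the integration domain. Let $\mathbf k$ be the centre of the parallelogram formed by the four momenta. Continue $\boldsymbol\ell$ smoothly off the Fermi surface in any way; Eq. (10) does not depend on the choice.

For any function $\psi$, define four finite-difference coefficients by

$$
\psi\big(\mathbf k+\tfrac\zeta2\mathbf q+\tfrac{\zeta'}2\mathbf q'\big)=\bar\psi+\tfrac\zeta2\Delta\psi+\tfrac{\zeta'}2\Delta'\psi+\tfrac{\zeta\zeta'}4\Delta\Delta'\psi,\qquad \zeta,\zeta'=\pm1 .
$$

The corners $1,2,3,4$ have $(\zeta,\zeta')=(+,-),(-,+),(-,-),(+,+)$. We also set

$$
h=\Delta\Delta'\varepsilon,\qquad \Phi=-{\rm Im\,Tr}\,(P_3P_1P_4P_2)=\Omega_{ab}\,q_aq'_b+O(\eta^4).
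$$

To leading order, $\Phi$ is the Berry flux through the parallelogram. The on-shell constraints take the exact form

$$
\delta(\varepsilon_1)\delta(\varepsilon_2)\delta(\varepsilon_3)=\delta(\bar\varepsilon-\tfrac h4)\,\delta(\Delta\varepsilon-\tfrac h2)\,\delta(\Delta'\varepsilon-\tfrac h2),
$$

and they imply $\varepsilon_4=h$.

Now average the integrand over $\mathbf q\to\zeta\mathbf q$ and $\mathbf q'\to\zeta'\mathbf q'$ at fixed $\mathbf k$. This lets each corner in turn be the off-shell one. The correlators are unchanged, while $\Phi$ and $h$ both acquire the factor $\zeta\zeta'$. The intraband term becomes

$$
-2\pi^2e^2\int_{\mathbf k,\mathbf q,\mathbf q'}C(\mathbf q)C(\mathbf q')\,\Phi\,\frac{F(h)}{h}, \tag{14}
$$

where

$$
\begin{aligned}
F(\omega)=\frac14\sum_{\zeta,\zeta'}\zeta\zeta'\;&\delta\big(\bar\varepsilon-\tfrac{\zeta\zeta'\omega}4\big)\,\delta\big(\Delta\varepsilon-\tfrac{\zeta'\omega}2\big)\,\delta\big(\Delta'\varepsilon-\tfrac{\zeta\omega}2\big)\\
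&\times\big(\Delta\boldsymbol\ell-\tfrac{\zeta'}2\Delta\Delta'\boldsymbol\ell\big)\wedge\big(\Delta'\boldsymbol\ell-\tfrac{\zeta}2\Delta\Delta'\boldsymbol\ell\big).
\end{aligned} \tag{15}
$$

At $\omega=0$, the sum is proportional to $\Delta\Delta'\boldsymbol\ell\wedge\Delta\Delta'\boldsymbol\ell=0$. Geometrically, the signed areas of the four triangles formed from four points add up to zero. Therefore

$$
F(h)/h=\int_0^1d\lambda\,F'(\lambda h), \tag{16}
$$

and the pole has cancelled.

The principal-value cutoff leaves no boundary term, because the $\Phi$-weighted density of values of $h$ is continuous at $h=0$. Indeed, at leading order $h=v\,\mathbf q\cdot\hat\kappa\,\mathbf q'$, where $\hat\kappa$ is the curvature tensor of the sheet. The density is an integral of $\Phi/|\nabla h|$ over a level set of $h$. It converges as $h\to0$ when $\det\hat\kappa$ has only simple zeros.

We may now expand. Rescale $\mathbf q=\eta\mathbf Q$ and $\mathbf q'=\eta\mathbf Q'$. The three constraints become smooth deformations of $\varepsilon=\mathbf Q\cdot\mathbf v=\mathbf Q'\cdot\mathbf v=0$. Their gradients are independent because $v\ne0$, so the Taylor expansion of the delta functions is legitimate.

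In Eq. (15) we have $\omega=O(\eta^2)$. Apart from the prefactor $\zeta\zeta'$, every $\zeta$ or $\zeta'$ thus comes with one relative power of $\eta$. The sum selects terms odd in both signs, of which the lowest are

$$
\begin{aligned}
\frac{4F(h)}h\simeq{}&\big[-\delta'(\varepsilon)\,\delta_q\delta_{q'}+h\,\delta(\varepsilon)\,\delta'_q\delta'_{q'}\big]\,\Delta\boldsymbol\ell\wedge\Delta'\boldsymbol\ell\\
&+\delta(\varepsilon)\big[\delta'_q\delta_{q'}\,\Delta\boldsymbol\ell\wedge\Delta\Delta'\boldsymbol\ell+\delta_q\delta'_{q'}\,\Delta\Delta'\boldsymbol\ell\wedge\Delta'\boldsymbol\ell\big].
\end{aligned} \tag{17}
$$

Here $\delta_q=\delta(\mathbf q\cdot\mathbf v)$, $\delta'_q=\delta'(\mathbf q\cdot\mathbf v)$, $\Delta\to\mathbf q\cdot\nabla$ and $\Delta'\to\mathbf q'\cdot\nabla$. The omitted terms are smaller by $\eta^2$.

The integrals over $\mathbf q$ and $\mathbf q'$ now factorize. Each gives either $D_{ab}$ or

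$$
\pi\int_{\mathbf q}C\,q_aq_bq_i\,\delta'_q=\frac{\partial D_{ab}}{\partial v_i}.
$$

The last two terms of Eq. (17) contribute equally. With $Y^\mu_{ai}=(\partial D_{ab}/\partial v_i)\,\partial_b\ell^\mu$, we obtain

$$
\sigma^{\rm sk}_{xy}=\frac{e^2}2\int_{\mathbf k}\Omega_{ab}\Big[\delta'(\varepsilon)\,X_a\wedge X_b-\delta(\varepsilon)\,Y_{ai}\wedge\big(Y_{bj}\,\partial_iv_j+2D_{bj}\,\partial_i\partial_j\ell\big)\Big]+O(\eta^2). \tag{18}
$$

The wedge acts on the upper index $\mu$. Equations (12) and (18) hold in both dimensions, also for anisotropic disorder.

To simplify Eq. (18), we decompose the curvature as

$$
\Omega_{ab}=v_ag_b-v_bg_a+\Omega_n\epsilon_{abc}n_c,\qquad \mathbf g=\boldsymbol\Omega\times\mathbf n/v,\qquad\Omega_n=\boldsymbol\Omega\cdot\mathbf n .
$$

The identity $v_aD_{ab}=0$, its derivative and the chain rule give

$$
v_aX_a=0,\qquad v_aY_{ai}=-X_i,\qquad \partial_iX_b=Y_{bj}\,\partial_iv_j+D_{bj}\,\partial_i\partial_j\ell .
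$$

The part of Eq. (18) containing $\mathbf g$ therefore reduces to

$$
\sigma^{(g)}_{xy}=e^2\int_{\mathbf k}\delta(\varepsilon)\;g_b\,X_i\wedge\partial_iX_b . \tag{19}
$$

### C. Two dimensions

For $d=2$ we have $\boldsymbol\Omega=\Omega\hat{\mathbf z}$ and $\Omega_n=0$, so Eq. (19) is the entire skew-scattering term. With the tangent $\mathbf t=\hat{\mathbf z}\times\mathbf n$,

$$
\mathbf g=\frac{\Omega\,\mathbf t}v,\qquad D_{ab}=\frac{\beta(\mathbf t)}v\,t_at_b,\qquad \beta(\mathbf t)=\frac1{4\pi}\int_{-\infty}^\infty dq\,q^2C(q\mathbf t).
$$

Write $X^\mu_a=v\,t_aU^\mu$. The field $v\mathbf t=\hat{\mathbf z}\times\nabla\varepsilon$ has no divergence, so Eq. (11) becomes

$$
d\mathbf U/dS=-\mathbf n,\qquad d\boldsymbol\ell/dS=v^2\mathbf U/\beta .
$$

The first equation gives $\mathbf U=\hat{\mathbf z}\times(\mathbf k-\mathbf k_0)$. Single-valuedness of $\boldsymbol\ell$ fixes the constant:

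$$
\mathbf k_0=\frac{\oint dS\;\mathbf k\,v^2/\beta}{\oint dS\;v^2/\beta}. \tag{20}
$$

The integrands of Eqs. (12) and (19) are $\Omega v\,\mathbf U\cdot\mathbf t$ and $\Omega v\,\mathbf U\wedge d\mathbf U/dS$. Both equal $\Omega v\,(\mathbf k-\mathbf k_0)\cdot\mathbf n$. For each contour, therefore,

$$
\sigma^{\rm sj}_{xy}=\sigma^{\rm sk}_{xy}=\frac{e^2}{4\pi^2}\oint dS\;\Omega\,(\mathbf k-\mathbf k_0)\cdot\mathbf n . \tag{21}
$$

This establishes Eq. (1), with corrections $O(\xi^{-2})$.

For isotropic disorder, $\beta$ cancels from Eq. (20) and no property of the disorder remains. Anisotropy of the disorder enters only through the product of $\mathbf k_0$ with the Berry curvature dipole $\oint\Omega\,\mathbf n\,dS$. It thus has no effect on a pocket with a rotation axis normal to the plane.

For a rotationally symmetric spectrum, Eq. (1) reads

$$
\sigma_{xy}=\sigma^{\rm int}_{xy}+\frac{e^2}\pi\sum_{\rm circles}\pm\,k_F^2\,\Omega(k_F), \tag{22}
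$$

where the sign is that of the radial velocity. We give three applications, denoting the Fermi energy by $E$.

*Rhombohedral $N$-layer graphene.* In the two-band model without warping, $E^2=m^2+k_F^{2N}$ and $k_F^2\Omega=-N^2m(E^2-m^2)/2E^3$. For one spin and valley,

$$
\sigma_{xy}=-\frac{e^2}{2\pi}\,\frac{Nm}{2E}\Big[1+2N\Big(1-\frac{m^2}{E^2}\Big)\Big]. \tag{23}
$$

The case $N=1$ is the smooth-disorder result of Ref. [13]. Its threefold enhancement of the intrinsic value at $E\gg m$ becomes a factor $2N+1$. Equation (1) also covers strong warping, away from Lifshitz transitions.

*Rashba ferromagnet.* Take $k^2/2m+\alpha_R(\boldsymbol\sigma\times\mathbf k)_z+J\sigma_z$ with both bands occupied. Let $k_+$ and $k_-$ be the Fermi momenta of the upper and lower bands, and let $c_\pm=J/(J^2+\alpha_R^2k_\pm^2)^{1/2}$. Then $k_\pm^2\Omega_\pm=\mp c_\pm(1-c_\pm^2)/2$, and

$$
\sigma_{xy}=\frac{e^2}{4\pi}\big[3(c_--c_+)-2(c_-^3-c_+^3)\big]. \tag{24}
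$$

*Constant Berry curvature.* The integral $\oint(\mathbf k-\mathbf k_0)\cdot\mathbf n\,dS$ is twice the signed area of the pocket. The carriers then contribute $-3$ times their intrinsic conductivity, whatever the shape of the pocket. The side jump alone gives the factor $-1$ found in Ref. [14].

### D. Three dimensions

For isotropic disorder, $D_{ab}=\beta(\delta_{ab}-n_an_b)/v$ with constant $\beta$. By Eq. (11), the tangent fields $\mathbf U^\mu=\mathbf X^\mu/v$ solve

$$
\nabla_S\cdot\mathbf U^\mu=-n_\mu,\qquad \mathbf U^\mu=v^{-2}\,\nabla_S\chi^\mu, \tag{25}
$$

where $\nabla_S$ is the surface gradient and $\chi^\mu=\beta\ell^\mu$. This Poisson problem contains no disorder parameter. Equation (12) and the reduction of Eq. (18) in Appendix A give

$$
\sigma^{\rm sj}_{xy}=\frac{e^2}{(2\pi)^3}\oint dS\,\big[(\mathbf U^y\times\boldsymbol\Omega)_x-(\mathbf U^x\times\boldsymbol\Omega)_y\big], \tag{26}
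$$

$$
\sigma^{\rm sk}_{xy}=\frac{e^2}{(2\pi)^3}\oint dS\,\Big[(\boldsymbol\Omega\times\mathbf n)\cdot(n_x\mathbf U^y-n_y\mathbf U^x)-2\,\mathbf v\cdot(\mathbf U^x\times\mathbf U^y)\;\nabla\!\cdot\!\frac{\Omega_n\mathbf n}{v}\Big]. \tag{27}
$$

The full Hall conductivity is again a property of the clean band structure, but the two extrinsic terms now differ.

For example, a parabolic band with constant $\boldsymbol\Omega$ has $\mathbf U^\mu=k_F(\mathbf e_\mu-n_\mu\mathbf n)/2$ and $\nabla\cdot(\Omega_n\mathbf n/v)=\Omega_n/k_Fv$. Then $\sigma^{\rm sj}_{xy}=-2\sigma^{\rm int}_{xy}$ and $\sigma^{\rm sk}_{xy}=-\frac12\sigma^{\rm int}_{xy}$. The total for the band is $-\frac32\sigma^{\rm int}_{xy}$.

## V. Crossover from white noise to smooth disorder in a Weyl metal

### A. Arbitrary isotropic correlator

Consider $H_0=\boldsymbol\sigma\cdot\mathbf k+uk_z-E$ with $E>0$, to first order in the tilt $u$. Internode scattering is neglected. A partner node of opposite chirality and tilt contributes equally.

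We set $E=1$ in intermediate steps. The Fermi surface is the shifted sphere $\mathbf k=\mathbf n-u\hat{\mathbf z}$, on which $k=1/v=1-un_z$. Thus $\int_1$ is an average over $\mathbf n_1$ with weight $\nu k_1$, where $\nu=1/2\pi^2$.

The correlator is a function $C(s)$ of $s=|\mathbf n_1-\mathbf n_2|^2/4$, which is uniformly distributed on $[0,1]$. Define

$$
M=\int_0^1ds\,s(1-s)\,C(s),\qquad \rho=\frac1M\int_0^1ds\,s^2C(s).
$$

By symmetry, $\boldsymbol\ell=(\tau+u\tau'n_z)\mathbf n$ up to a constant, and Eq. (6) gives $1/\tau=4\pi\nu M$. Averaging Eqs. (8) and (10) over a common rotation of all $\mathbf n_i$ removes the terms of order $u^0$. At order $u$ it replaces $\hat z_a\hat z_b$ by $\delta_{ab}/3$. The terms with $\tau'$ then become triple products with a repeated vector and vanish.

*Intrinsic term.* We have $\boldsymbol\Omega=-\mathbf k/2k^3$. By Eq. (3), the electrons above the node contribute $-\sigma_0$, where $\sigma_0=e^2uE/12\pi^2$.

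*Side jump.* The imaginary trace in Eq. (8), multiplied by the weight $k_1k_2$, is

$$
\tfrac14(k_1^{-1}+k_2^{-1})\,\mathbf k_1\times\mathbf k_2=\tfrac14(2+un_{1z}+un_{2z})\,[\mathbf n_1\times\mathbf n_2+u\hat{\mathbf z}\times(\mathbf n_1-\mathbf n_2)] .
$$

The wedge product in Eq. (8) then averages to $\frac23u\tau\,s(1+s)$. Hence $\sigma^{\rm sj}_{xy}=(1+2\rho)\,\sigma_0$.

*Skew scattering.* The Green's function is

$$
G=\frac{1-uk_z+\boldsymbol\sigma\cdot\mathbf k}{(1-uk_z)^2-k^2}.
$$

Its numerator is linear in $\mathbf k$ and equals $2kP$ on shell. At $\mathbf k_4$ it is therefore $2(k_1P_1+k_2P_2-k_3P_3)$, a device borrowed from Ref. [13]. The denominator there is $-2y$, with $y=\mathbf q\cdot\mathbf q'$. Also, $\tilde G(\mathbf k_3)=(1-P_3)/2k_3$. The imaginary trace in Eq. (10) becomes

$$
\Big(\frac1{2k_3}-\frac{k_1+k_2}{y}\Big)\frac{B_n-uB_z}{4k_1k_2k_3},
$$

where $\mathbf B=\mathbf q\times\mathbf q'$, and $B_n=\mathbf B\cdot\mathbf n_i$ is the same for $i=1,2,3$. We multiply by the weight $k_1k_2k_3$ and the area factor $\tau^2B_z$. The rotational average is

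$$
\frac{u\tau^2}{24}\Big[B_n^2-B^2+\frac{4(B_n^2+B^2)}y\Big]. \tag{28}
$$

Let $s=q^2/4$ and $s'=q'^2/4$, and let $\varphi$ be the relative azimuth of $\mathbf n_1$ and $\mathbf n_2$ about $\mathbf n_3$. Then

$$
y=a+b\cos\varphi,\qquad B_n=b\sin\varphi,\qquad B^2=16ss'-y^2,
$$

with $a=4ss'$ and $b=4\sqrt{ss'(1-s)(1-s')}$.

The azimuthal average of $B_n^2-B^2$ is $16ss'(2ss'-s-s')$, which contributes $\rho\,\sigma_0$. In the last term of Eq. (28) we use

$$
B_n^2+B^2=16ss'(2-s-s')+2y(a-y).
$$

The second piece averages to zero after division by $y$. The principal-value average of $1/y$ is $\theta(a-b)/\sqrt{a^2-b^2}$, where $a^2-b^2=16ss'(s+s'-1)$.

Adding all terms gives the Hall conductivity per node, measured from that of the filled lower band:

$$
\delta\sigma_{xy}=\frac{e^2uE}{12\pi^2}\bigg[3\rho-\frac1{2M^2}\iint\limits_{s+s'>1}ds\,ds'\,C(s)C(s')\,\frac{\sqrt{ss'}\,(2-s-s')}{\sqrt{s+s'-1}}\bigg]. \tag{29}
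$$

The double integral, taken within the unit square, is the X and Ψ contribution. It vanishes identically if no single scattering event deflects the electron by more than $90^\circ$.

### B. Limiting cases

White noise is the case studied in Ref. [6]. For $C=1$ we have $M=1/6$ and $\rho=2$. The double integral equals

$$
2\int_0^1ds\,\big[s(1-s)+\sqrt s\,(1-s)^2\,{\rm artanh}\sqrt s\,\big]=\frac{34+32\ln2}{105},
$$

so that $\delta\sigma_{xy}=\sigma_0\,(6-192\ln2)/35\approx-3.63\,\sigma_0$.

For $C\propto e^{-\xi^2q^2/2}$ with $\xi E\gg1$, the double integral is exponentially small, and

$$
\delta\sigma_{xy}\simeq\frac{3\sigma_0}{(\xi E)^2}. \tag{30}
$$

By continuity, $\delta\sigma_{xy}$ changes sign at a finite correlation length. As $\xi\to\infty$, skew scattering disappears and the side jump cancels the intrinsic contribution of the carriers. Appendix A confirms this limit independently from Eqs. (26) and (27).

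For a screened Coulomb correlator, $C=(s+s_0)^{-2}$, let $L=\ln(1/s_0)\gg1$. Then $M\simeq L$ and $\rho\simeq1/L$. The corners $s\to0$ and $s'\to0$ each contribute $2L$ to the double integral. This gives $\delta\sigma_{xy}\simeq\sigma_0/L$, again opposite in sign to the white-noise value.

## VI. Summary and conclusions

Equations (8) and (10) extend the correlated-disorder result of Ref. [13] to general bands in two and three dimensions. For smooth disorder, the interband terms of the crossed and non-crossing diagrams cancel at leading order. The remaining energy denominator cancels among the four corners of a momentum parallelogram.

The resulting Hall conductivity is given by Eqs. (1) and (20) in two dimensions. In three dimensions it is given by Eqs. (12) and (18), which reduce to Eqs. (25)–(27) for isotropic disorder. For isotropic disorder, the only inputs are the dispersion and Berry curvature already needed for the intrinsic term. Equation (29) describes the whole crossover to this limit for a weakly tilted Weyl cone.

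These results assume scalar Gaussian disorder and nondegenerate Fermi sheets, with the weak-disorder limit taken first. Spin-dependent potentials, non-Gaussian cumulants and exactly flat pieces of Fermi surface are not covered.

## Appendix A: Derivation of Eq. (27)

We continue $\boldsymbol\ell$ off the Fermi surface so that $\partial_n\boldsymbol\ell=0$, where $\partial_n=\mathbf n\cdot\nabla$. Then

$$
\mathbf X^\mu=\frac\beta v\nabla\ell^\mu,\qquad Y_{ai}=-\frac{n_aX_i+n_iX_a}v,\qquad \mathbf X^x\times\mathbf X^y\equiv Z\mathbf n .
$$

The field $v^2Z\mathbf n=\beta^2\,\nabla\ell^x\times\nabla\ell^y$ has no divergence.

*Normal part of the curvature.* We use $\epsilon_{abc}n_cX_a\wedge X_b=2Z$. Each of the three terms of Eq. (18) takes the form $-e^2\int_{\mathbf k}\delta(\varepsilon)\,Z\,I$.

In the first term, write $\delta'(\varepsilon)=v^{-1}\partial_n\delta(\varepsilon)$ and integrate by parts. In the second, use $n_in_j\partial_iv_j=\partial_nv$. In the third, use $n_i\partial_i\partial_j\ell=-(\partial_jn_i)\,\partial_i\ell$ together with

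$$
\mathbf X^x\times\hat\kappa\mathbf X^y+\hat\kappa\mathbf X^x\times\mathbf X^y=Z\mathbf n\,{\rm tr}\,\hat\kappa,\qquad {\rm tr}\,\hat\kappa=\nabla\cdot\mathbf n .
$$

The results are

$$
I_1=v^2\partial_n\frac{\Omega_n}{v^3},\qquad I_2=\frac{\Omega_n\partial_nv}{v^2},\qquad I_3=\frac{\Omega_n\nabla\cdot\mathbf n}v .
$$

*Tangential part.* Equation (11) and the formula for the curl of a cross product give

$$
(\mathbf X^x\cdot\nabla)\mathbf X^y-(\mathbf X^y\cdot\nabla)\mathbf X^x=v_x\mathbf X^y-v_y\mathbf X^x-\nabla\times(Z\mathbf n).
$$

When inserted into Eq. (19), the first two terms produce the first term of Eq. (27). Integrating the curl by parts adds $I_4=\mathbf n\cdot(\nabla\times\mathbf g)$.

Since $\mathbf g\times\mathbf v=\Omega_n\mathbf n-\boldsymbol\Omega$, $\nabla\times\mathbf v=0$ and $\nabla\cdot\boldsymbol\Omega=0$ near the sheet, we have $I_4=\nabla\cdot(\Omega_n\mathbf n)/v$. The sum

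$$
I_1+I_2+I_3+I_4=2\,\nabla\cdot(\Omega_n\mathbf n/v)
$$

yields the second term of Eq. (27).

*Check for the Weyl cone.* To first order in $u$, Eq. (25) is solved by

$$
\mathbf U^\mu=\tfrac12\big[\nabla_Sn_\mu-u(n_z\nabla_Sn_\mu-n_\mu\nabla_Sn_z)\big].
$$

The curvature satisfies

$$
\boldsymbol\Omega\times\mathbf n=\tfrac u2\,\hat{\mathbf z}\times\mathbf n,\qquad\Omega_n=-\tfrac12-un_z,\qquad\nabla\cdot(\Omega_n\mathbf n/v)=un_z .
$$

Equation (26) gives $\sigma_0$, and the two terms of Eq. (27) give $+\sigma_0$ and $-\sigma_0$. This agrees with the smooth limit of Sec. V, where no small-angle expansion was used.

## Appendix B: Reduction of Eqs. (8) and (10) for massive Dirac fermions

Take $H_0=\boldsymbol\sigma\cdot\mathbf k+m\sigma_z-E$ in two dimensions. In the notation of Ref. [13], $C=2\pi\alpha(\phi)$ with $\alpha(\phi)=\alpha_0+2\sum_{n\ge1}\alpha_n\cos n\phi$. Equation (6) gives $\boldsymbol\ell=\tau\mathbf k/E$, where

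$$
\tau=\frac{2E}{\pi R},\qquad R=E^2(\alpha_0-\alpha_2)+m^2(3\alpha_0-4\alpha_1+\alpha_2).
$$

The imaginary trace in Eq. (8) is $m\,\hat{\mathbf z}\times(\mathbf k_2-\mathbf k_1)/2E^3$, so

$$
\sigma^{\rm sj}_{xy}=-\frac{e^2mk_F^2(\alpha_0-\alpha_1)}{\pi ER}.
$$

The imaginary trace in Eq. (10), evaluated as in Sec. V, is

$$
\frac{m\,(\mathbf q\wedge\mathbf q')}{8E^4}\Big(1-\frac{4E^2}{\mathbf q\cdot\mathbf q'}\Big).
$$

Measuring the angles $\phi,\phi'$ of $\mathbf k_1,\mathbf k_2$ from $\mathbf k_3$, we obtain

$$
\begin{aligned}
\sigma^{\rm sk}_{xy}={}&-\frac{e^2mk_F^4(\alpha_0-\alpha_2)(3\alpha_0-4\alpha_1+\alpha_2)}{4\pi ER^2}\\
&+\frac{e^2mk_F^2\tau^2}{4\pi E}\iint d\phi\,d\phi'\,\alpha(\phi)\alpha(\phi')\,\frac{[1-\cos(\phi-\phi')]\sin\frac\phi2\sin\frac{\phi'}2}{\cos\frac{\phi-\phi'}2}.
\end{aligned}
$$

These three terms coincide, for every $\alpha(\phi)$, with the side-jump, non-crossing skew and X+Ψ conductivities obtained from the Kubo formula in Ref. [13].
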